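\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bbm}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bs}{\mathrm{bs}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\bbone}{\mathbbm{1}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{Advantage of Genuine Collective Measurements in State Estimation\\ for Any Number of Copies and Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A measurement on three copies of a qubit state can outperform every biseparable measurement, as a recent experiment has confirmed. The benchmark behind that experiment, however, covers only three copies and only dimension two. Here we prove that optimal estimation of a pure state requires a genuine $N$-copy collective measurement for every $N$ and every dimension $d$, with an explicit fidelity gap. We determine the exact biseparable bound for three copies in all dimensions, for four copies of a qubit, and for all $N$ when $d\geq 18N^2$. The four-copy bound is $\frac12+\frac15\sqrt{1+\sqrt3}$; it is attained by dividing the copies into two pairs, but not by keeping three of them together. We also show that the gap is $e^{-\Theta(N)}$ whenever $d\leq(1-\epsilon)N$. Indeed, two laboratories linked by a single classical message can come exponentially close to the optimum. By contrast, in large dimensions the advantage is worth a full copy of the state, and the noise tolerance of a three-copy test rises from $2.3\%$ toward $1/3$.
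\end{abstract}

\maketitle

\emph{Introduction}---Independent copies of a quantum state reveal more when they are measured together than when they are measured one by one \cite{PW,MP}. The standard illustration is the estimation of a Haar-random pure state in dimension $d$ from $N$ copies. The best average fidelity is $F_\opt=(N+1)/(N+d)$ \cite{MP,Hayashi,BM}. Separate measurements on individual qubits fall short of this value \cite{MP}, although they reproduce the leading order of the infidelity at large $N$ \cite{GM,BMM}. The two-copy advantage has been observed in photonic experiments \cite{Hou,Mansouri}.

With more copies one can ask whether \emph{all} of them have to be measured together. Zhou \emph{et al.} \cite{Zhou} and Yi \emph{et al.} \cite{Yi} made this question precise by defining biseparable and genuinely collective measurements. For three copies of a qubit, Ref.~\cite{Yi} proved that biseparable measurements reach at most the fidelity $1/2+\sqrt{22}/16\approx0.7932$, and Ref.~\cite{Zhou} exceeded this value in an experiment. To our knowledge, this is the only case with $N\geq3$ in which the biseparable bound has been determined.

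Related separations are known for other tasks. Conlon \emph{et al.} \cite{Conlon} found examples in mixed-state discrimination where measurements restricted across a bipartition of the copies miss the Helstrom bound. Hierarchies of multicopy measurements have also been established for the sample complexity of certain learning problems in large dimensions \cite{Chen,Ye,Noller}. These results do not decide whether optimal state estimation needs a genuine $N$-copy measurement for given $N$ and $d$, or how much is lost without one.

In this work, we show that a genuine collective measurement is necessary for all $N,d\geq2$. Then we derive exact biseparable bounds that contain the three-qubit bound as a special case and provide benchmarks for qudit and four-copy experiments. Finally, we construct restricted protocols which show that the exponential dependence of our general gap on $N$ is unavoidable. All results are analytical, and complete proofs are given in the Supplemental Material.

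\emph{Optimal state estimation requires genuine $N$-copy collective measurements}---A strategy consists of a positive operator-valued measure (POVM) $\{E_i\}_i$ on $(\mathbb{C}^d)^{\otimes N}$ and an estimator $|\varphi_i\>$ for each outcome. Its estimation fidelity is
\begin{equation}
F=\sum_i\int d\psi\,\tr\bigl[E_i(|\psi\>\<\psi|)^{\otimes N}\bigr]\,|\<\varphi_i|\psi\>|^2 .
\end{equation}
We use the definitions of Refs.~\cite{Zhou,Yi}. A POVM is separable across a bipartition of the copies if each element is a sum of tensor products of positive operators on the two parts. It is \emph{biseparable} if it arises by choosing a bipartition at random, performing a POVM separable across it, and processing the outcome. Otherwise it is \emph{genuinely collective}. Any protocol in which two groups of copies are connected only by classical communication is biseparable. Let $F_\bs(N,d)$ be the maximum fidelity of biseparable measurements.

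Our first result, proved in Supplemental Material S2, is that for all $N,d\geq2$,
\begin{equation}\label{eq:gap}
F_\opt-F_\bs(N,d)\geq\frac{10^{-N}}{14\,(N+1)^2(N+d)} .
\end{equation}
Hence every optimal measurement, and every measurement sufficiently close to optimal, is genuinely collective. The proof uses the Majorana polynomials \cite{Majorana} of the measurement vectors. A product vector corresponds to a factorization of such a polynomial. High fidelity forces the polynomial to be nearly constant on a large disk, and its two factors are then too similar to generate a complete POVM.

This necessity is not caused by genuine multipartite entanglement (GME) in the POVM elements. For all $N\geq3$ and $d\geq2$, there is an optimal POVM in which no element has GME (Supplemental Material S7). The three-qubit phenomenon noticed in Ref.~\cite{Zhou} is therefore general.

\emph{Exact biseparable bounds beyond three qubits}---An experimental test calls for the exact value of $F_\bs$. For three copies in any dimension we find (Supplemental Material S3)
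\begin{equation}\label{eq:three}
F_\bs(3,d)=\frac1{d+3}\biggl(\frac52+\frac{d\sqrt Q}{d+2}\biggr),
\end{equation}
where
\begin{equation}\label{eq:Q}
Q=1-10\kappa+\frac{\kappa^2}{4}+\frac{9}{32}(9-\xi^2)(3+\xi^2),\quad
\kappa=1-\frac2d,\quad
\xi=2\sqrt3\sin\Bigl(\frac13\arcsin\frac{4\kappa}{3\sqrt3}\Bigr).
\end{equation}
When $d=2$, we have $Q=275/32$ and recover the bound of Ref.~\cite{Yi}.

Higher dimensions give a more robust test. Suppose an optimal device fails with probability $q$ and then outputs a random guess. It still beats the biseparable bound if and only if $q<q_*=(F_\opt-F_\bs)/(F_\opt-1/d)$. As Table~\ref{tab} shows, qutrits already more than double both the gap and the noise tolerance $q_*$.

\begin{table}[h]
\caption{\label{tab}Three-copy benchmarks obtained from Eq.~\eqref{eq:three}.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$d$ & 2 & 3 & 4 & 8 & $d\to\infty$\\
\hline
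$F_\opt$ & 0.8000 & 0.6667 & 0.5714 & 0.3636 & $\sim4/d$\\
$F_\bs$ & 0.7932 & 0.6498 & 0.5475 & 0.3303 & $\sim3/d$\\
$q_*$ & 2.3\% & 5.0\% & 7.5\% & 14.0\% & $1/3$
\end{tabular}
\end{ruledtabular}
\end{table}

From four copies on, inequivalent bipartitions compete. For a qubit we prove in Supplemental Material S4 that
\begin{equation}\label{eq:four}
F_\bs(4,2)=\frac12+\frac{\sqrt{1+\sqrt3}}{5}\approx0.8306,
\end{equation}
to be compared with $F_\opt=5/6\approx0.8333$. This bound is attained across the split $2+2$, whereas every measurement separable across $3+1$ is strictly worse. So keeping as many copies together as possible is not always the best choice.

In large dimensions it is the best choice. For all $N\geq2$ and $d\geq18N^2$, we have
\begin{equation}\label{eq:large}
F_\bs(N,d)=\frac1{N+d}\Bigl\{1+\frac1{1+\nu}\,\min_{\lambda\in\mathbb R}\,\max_{0\leq\theta\leq\pi/2}\lambda_{\max}\bigl[H(\theta)-\lambda(J-\nu)\bigr]\Bigr\},\quad \nu=\frac{N-1}{d}.
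\end{equation}
Here $\lambda_{\max}$ denotes the largest eigenvalue, $J=\operatorname{diag}(0,1,\dots,N-1)$, and $H(\theta)$ is the symmetric tridiagonal $N\times N$ matrix with entries (indexed from $j=0$)
\begin{equation}\label{eq:H}
\begin{aligned}
H_{jj}&=(j+1)\bigl[(j+1)\cos^2\theta+(N-1-j)\sin^2\theta\bigr],\\
H_{j,j+1}&=(j+2)\sqrt{(j+1)(N-1-j)}\,\sin\theta\cos\theta .
\end{aligned}
\end{equation}
For every $d$, the right side of Eq.~\eqref{eq:large} is the exact optimum for the split $(N-1)+1$. Moreover, $(N+d)(F_\opt-F_\bs)\to1$ and $q_*\to1/N$ as $d\to\infty$. In this limit the best biseparable measurement loses as much as one that discards a copy (Supplemental Material S3 and S5).

\emph{Approaching the optimum with restricted collective measurements}---Next, we show that the gap really is exponentially small when there are many copies. For qubits, Eq.~\eqref{eq:gap} and a construction in Supplemental Material S3 give
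\begin{equation}\label{eq:qubit}
\frac{10^{-N}}{14(N+2)^3}\leq F_\opt-F_\bs(N,2)\leq2^{-N-1}\quad\text{for all } N\geq2 .
\end{equation}

Exponential accuracy can even be reached with one-way classical communication. Divide the copies into blocks of sizes $m_1,\dots,m_B$, with $m_j\geq d$ for $j\geq2$, and let $n_j=m_1+\dots+m_{j-1}$. In Supplemental Material S6 we construct a protocol that measures the blocks in turn and passes on only the current estimate. Its fidelity satisfies
\begin{equation}\label{eq:oneway}
F_\opt-F\leq\Biggl[\sum_{j=2}^B\sqrt{\bar\eta(n_j,m_j)}\Biggr]^2,\quad
\bar\eta(n,m)=6d\exp\biggl[-\frac{n(m-d)^3}{6(n+m)(m+d)^2}\biggr].
\end{equation}
Choosing a measurement on the next block amounts to decomposing the output of an optimal cloner \cite{Werner} into pure states. We show that this output is exponentially close to a mixture of tensor powers, which are precisely the vectors used by an optimal measurement.

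With two blocks and $m_1=\lfloor(N-d)/2\rfloor\geq1$, Eq.~\eqref{eq:oneway} gives $F_\opt-F\leq6d\exp[-m_1^4/(24N^3)]$. Together with Eq.~\eqref{eq:gap}, this shows that for each fixed $\epsilon>0$,
\begin{equation}
F_\opt-F_\bs(N,d)=e^{-\Theta(N)}\quad\text{uniformly for } 2\leq d\leq(1-\epsilon)N,
\end{equation}
and the same law holds for the best one-way protocol between two laboratories. An exponentially small gap was found earlier in a different setting, where two parties share each copy of an entangled state \cite{Matsumoto}. That result relies on the shared entanglement, which is absent here.

Alternatively, take blocks of size $m\geq3d$ and add the remainder to the first block. Then $F_\opt-F\leq6dB^2e^{-m/72}$. So adaptive measurements on $O(d+\log N)$ copies at a time reach the optimum to within any prescribed inverse power of $N$.

\emph{Summary and outlook}---We have proved that genuine collective measurements are indispensable for optimal pure-state estimation with any number of copies in any dimension, and have computed the biseparable bound exactly in several new cases. The advantage decays exponentially once $N$ exceeds $d$ by a constant factor, but approaches a full copy when $d\gg N^2$. Experiments based on this task therefore gain robustness from a larger dimension and lose it with many copies. Several questions remain open, including the exact exponent in Eq.~\eqref{eq:qubit} and the size of the gap for $N\lesssim d\lesssim N^2$. It would also be useful to know how closely local operations and classical communication can approach the bounds in Eqs.~\eqref{eq:three} and \eqref{eq:four}.

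\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Advantage of Genuine Collective Measurements in State Estimation for Any Number of Copies and Any Dimension: Supplemental Material}
\end{center}

Section S1 reformulates the estimation problem, and Sec.~S2 proves the general gap. Sections S3--S5 derive the exact biseparable bounds. Section S6 constructs the one-way protocol, and Sec.~S7 shows that optimal POVMs need no GME.

\section{S1. Biseparable measurements and the fidelity deficit}
Let $\Sym_N$ be the symmetric subspace of $(\mathbb C^d)^{\otimes N}$, with projector $P_N$ and dimension $D_N=\binom{N+d-1}{N}$. For a unit vector $\varphi$, let $\hat n_\varphi$ be the sum of the projectors $|\varphi\>\<\varphi|$ on the individual copies. Then $K_\varphi=N-\hat n_\varphi$ counts the copies orthogonal to $\varphi$. The identity $\int d\psi\,(|\psi\>\<\psi|)^{\otimes(N+1)}=P_{N+1}/D_{N+1}$ \cite{Harrow} gives
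\begin{equation}
\int d\psi\,|\<\varphi|\psi\>|^2(|\psi\>\<\psi|)^{\otimes N}=\frac{P_N(1+\hat n_\varphi)}{(N+d)D_N}.
\end{equation}
Therefore
\begin{equation}
F=F_\opt-\frac{\Delta}{N+d},\quad \Delta=\frac1{D_N}\sum_i\tr(E_iP_NK_{\varphi_i}).
\end{equation}
We call $\Delta$ the \emph{deficit}. By linearity, mixed estimators offer no improvement.

The following reduction is that of Ref.~\cite{Yi}, applied to general $N$. Refining a POVM cannot hurt, and the deficit of a random mixture is the average deficit. So it suffices to consider rank-1 product POVMs across one split $N=n+m$, where $n\geq m\geq1$ in Secs.~S1--S5. After projecting with $P_n\otimes P_m$, such a strategy is described by vectors $a_i\in\Sym_n$ and $b_i\in\Sym_m$ with
\begin{equation}\label{eq:complete}
\sum_i|a_i\>\<a_i|\otimes|b_i\>\<b_i|=P_n\otimes P_m .
\end{equation}
Writing $f_i=P_N(a_i\otimes b_i)$, we have
\begin{equation}\label{eq:deficit}
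\sum_i\|f_i\|^2=D_N,\quad \sum_i\<f_i|K_{\varphi_i}|f_i\>=D_N\Delta .
\end{equation}
Conversely, any family obeying Eq.~\eqref{eq:complete} is completed to a separable POVM by the element $(\bbone-P_n)\otimes\bbone+P_n\otimes(\bbone-P_m)$. Continuous families can be replaced by finite ones with the same deficit, by Carath\'eodory's theorem. If $\Delta_m$ denotes the minimum deficit for this split, then
\begin{equation}
(N+d)(F_\opt-F_\bs)=\min_{1\leq m\leq N/2}\Delta_m .
\end{equation}

\section{S2. A fidelity gap for every number of copies and every dimension}
Here we prove Eq.~\eqref{eq:gap}, starting with $d=2$. Let $T:\Sym_n\otimes\Sym_m\to\Sym_{n-m}$ be the linear map that contracts each copy in the second group with a different copy in the first group, using $\varepsilon=\<01|-\<10|$. A change of orthonormal basis changes $T$ only by a phase. The vector $T(a\otimes b)$ is the partial inner product of $a$ with the spin flip of $b$. So summing $\|T(a\otimes b)\|^2$ over an orthonormal basis of vectors $b$ gives $\|a\|^2$, and Eq.~\eqref{eq:complete} implies that
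\begin{equation}
\sum_i\|T(a_i\otimes b_i)\|^2=\tr T^\dag T=n+1 .
\end{equation}
By Lemma~\ref{lem:T} below, Minkowski's inequality, and Eq.~\eqref{eq:deficit}, for every $s>0$ we have
\begin{equation}\label{eq:mink}
\sqrt{n+1}\leq(2/s)^m\sqrt{N+1}\,\Bigl\{1+[1+(1+s)^2]^{N/2}\sqrt\Delta\Bigr\}.
\end{equation}
Since $n\geq N/2$, we have $(N+1)/(n+1)\leq1+2m/N\leq(1+1/N)^{2m}$. Choose $s=2+4/N$. Then
\begin{equation}
\Bigl(\frac s2\Bigr)^m\sqrt{\frac{n+1}{N+1}}\geq\Bigl(\frac{N+2}{N+1}\Bigr)^m\geq1+\frac1{N+1},\quad
[1+(1+s)^2]^N\leq10^N\Bigl(1+\frac{1.3}{N}\Bigr)^{2N}\leq14\times10^N .
\end{equation}
Substitution into Eq.~\eqref{eq:mink} yields
\begin{equation}\label{eq:lower}
\Delta\geq\frac{10^{-N}}{14(N+1)^2}.
\end{equation}

Next, let $d>2$. Let $S$ be a Haar-random two-dimensional subspace with projector $\Pi$, and put $P_S=P_N\Pi^{\otimes N}$. The vectors $\Pi^{\otimes N}(a_i\otimes b_i)$, with estimators proportional to $\Pi\varphi_i$ (nonzero almost surely), form a separable qubit strategy. Its deficit is
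\begin{equation}
\Delta_S=\frac1{N+1}\sum_i\<f_i|L_{S,\varphi_i}|f_i\>,\quad L_{S,\varphi}=P_S\hat n_eP_S,
\end{equation}
where $e\in S$ is a unit vector orthogonal to $\varphi$. The average $\mathbb E_SL_{S,\varphi}$ commutes with $\exp(itK_\varphi)$, so it is block diagonal in the eigenspaces of $K_\varphi$. If $K_\varphi f=kf$, then $\Pi^{\otimes N}f$ is a sum of products with $N-k$ factors $\Pi\varphi\perp e$. Hence $\<f|L_{S,\varphi}|f\>\leq k\<f|P_S|f\>$. By Schur's lemma, $\mathbb E_SP_S=(N+1)P_N/D_N$. It follows that $\mathbb E_SL_{S,\varphi}\leq(N+1)P_NK_\varphi/D_N$, and thus $\Delta\geq\mathbb E_S\Delta_S$. So Eq.~\eqref{eq:lower} holds for all $d$, which proves Eq.~\eqref{eq:gap}.

It remains to prove the lemma. Using Jensen's formula to control the factors of a polynomial is an idea that goes back to Mahler \cite{Mahler}.

\begin{lemma}\label{lem:T}
Suppose $d=2$, $a\in\Sym_n$, $b\in\Sym_m$, and $f=P_N(a\otimes b)$. Then for every unit vector $\varphi$ and every $s>0$,
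\begin{equation}
\|T(a\otimes b)\|\leq(2/s)^m\Bigl\{\|f\|+[1+(1+s)^2]^{N/2}\<f|K_\varphi|f\>^{1/2}\Bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
Choose a basis with $|0\>=|\varphi\>$. To $v\in\Sym_r$ with Dicke amplitudes $v_k$, associate the polynomial
\begin{equation}
v(z)=(\<0|+z\<1|)^{\otimes r}|v\>=\sum_k\tbinom rk^{1/2}v_kz^k .
\end{equation}
Then $f(z)=a(z)b(z)$, and $\|v\|\leq\max_{|z|=1}|v(z)|$ by Parseval's identity. Write $a$ and $b$ as symmetrized products of qubit vectors, so that $a(z)=\prod_{i=1}^n\ell_i(z)$ and $b(z)=\prod_{j=n+1}^N\ell_j(z)$ with $\ell_i(z)=\alpha_i+\beta_iz$. The polynomial of $T(a\otimes b)$ is the average, over injections $\pi:\{n+1,\dots,N\}\to\{1,\dots,n\}$, of
\begin{equation}
\prod_{j>n}\bigl(\alpha_{\pi(j)}\beta_j-\beta_{\pi(j)}\alpha_j\bigr)\prod_{i\leq n,\ i\notin\operatorname{im}\pi}\ell_i(z).
\end{equation}
Fix $|z|=1$ and put $M_i=\max\{|\ell_i(z)|,s|\beta_i|\}$. Since
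\begin{equation}
|\alpha_i\beta_j-\beta_i\alpha_j|=|\ell_i(z)\beta_j-\beta_i\ell_j(z)|\leq(2/s)M_iM_j,
\end{equation}
every term in the average has modulus at most $(2/s)^m\prod_{i=1}^NM_i$. By Jensen's formula, $\ln M_i$ is the mean of $\ln|\ell_i|$ on the circle of radius $s$ around $z$. So $\prod_iM_i$ is the geometric mean of $|f|$ on that circle, and
\begin{equation}
\|T(a\otimes b)\|\leq(2/s)^m\max_{|w|\leq1+s}|f(w)| .
\end{equation}
Finally, $\sum_{k\geq1}|f_k|^2\leq\<f|K_\varphi|f\>$, so the Cauchy--Schwarz inequality gives $|f(w)|\leq\|f\|+(1+|w|^2)^{N/2}\<f|K_\varphi|f\>^{1/2}$.
\end{proof}

\section{S3. Optimal measurements that split off a single copy}
Here we determine $\Delta_1$ for all $N$ and $d$, and then derive Eqs.~\eqref{eq:three} and \eqref{eq:qubit}.

Let $n=N-1$. Normalize the vectors $a_i,b_i$ and give each outcome a probability proportional to the trace of its POVM element. In bosonic notation, $f=\hat b^\dag a/\sqrt N$, where $\hat b^\dag$ creates a particle in the mode $b$. Thus $N\|f\|^2=1+\<a|\hat n_b|a\>$. Since $ND_N/(dD_n)=1+n/d$, Eq.~\eqref{eq:deficit} becomes
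\begin{equation}\label{eq:one}
\mathbb E\<a|\hat n_b|a\>=\frac nd,\quad N-\Delta=\frac{\mathbb E\<a|\hat b\,\hat n_\varphi\hat b^\dag|a\>}{1+n/d}.
\end{equation}
Conversely, $\Sym_n\otimes\mathbb C^d$ has exactly two irreducible components under $\mathrm U(d)$, and they are inequivalent. So any distribution of triples $(a,b,\varphi)$ obeying the first condition yields a valid strategy after averaging over $\mathrm U(d)$.

Up to a phase, $\varphi=b\cos\theta+c\sin\theta$ with $c\perp b$ and $0\leq\theta\leq\pi/2$. On the Fock states with $j$ particles in $b$ and $n-j$ in $c$, the operators $\hat n_b$ and $\hat b\,\hat n_\varphi\hat b^\dag$ have the matrices $J$ and $H(\theta)$ of Eq.~\eqref{eq:H}. Both operators conserve the occupations of all other modes. If those modes hold $l$ particles, the factor $n-j$ in Eq.~\eqref{eq:H} becomes $n-l-j$, which can only reduce the nonnegative entries. We may therefore replace $a$ by the two-mode vector with nonnegative amplitudes $x_j$ and the same distribution of $\hat n_b$. By the Cauchy--Schwarz inequality, this does not increase $\Delta$. Consequently,
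\begin{equation}\label{eq:envelope}
\Delta_1=N-\frac{\hat G(n/d)}{1+n/d},\quad
G(\nu)=\max\bigl\{x^{\mathrm T}H(\theta)x:\ \|x\|=1,\ x^{\mathrm T}Jx=\nu,\ 0\leq\theta\leq\pi/2\bigr\},
\end{equation}
where $\hat G$ is the concave envelope of $G$ on $[0,n]$. Expressing $\hat G$ as the minimum of the affine majorants of $G$ gives the fidelity on the right side of Eq.~\eqref{eq:large}.

Next, let $N=3$ and $0\leq\nu\leq2$. Put $\kappa=1-\nu=x_0^2-x_2^2$, $S=x_0^2+x_2^2\in[|\kappa|,1]$, and $P=2x_0x_2=\sqrt{S^2-\kappa^2}$. Then
\begin{equation}
x^{\mathrm T}Hx=\tfrac32(1+\nu)+\bigl(1+S-\tfrac52\kappa\bigr)\cos2\theta+\sqrt2\,x_1(2x_0+3x_2)\sin2\theta .
\end{equation}
Maximizing over $\theta$ gives $G=\frac32(1+\nu)+\sqrt{Q(\kappa)}$, where
\begin{equation}
Q(\kappa)=1-10\kappa+\tfrac{25}4\kappa^2+\max_S\bigl[15S-12S^2+12(1-S)P\bigr].
\end{equation}
The bracket is concave in $S$ because $P$ is increasing and concave. For $|\kappa|<1$, it is stationary when $15P+12S=12(S+P)^2$. This equation is solved by
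\begin{equation}
S=5w-4w^2,\quad P=4w^2-4w,\quad\text{where}\quad w^2(9-8w)=\kappa^2,\quad 1<w\leq9/8 .
\end{equation}
The maximum of the bracket is $27w-18w^2-6\kappa^2$. Setting $\xi=\kappa/w\in(-1,1)$ gives $w=(9-\xi^2)/8$ and $9\xi-\xi^3=8\kappa$. This yields the expressions for $Q$ and $\xi$ in Eq.~\eqref{eq:Q}, which extend to $\kappa=\pm1$ by continuity. Differentiation gives
\begin{equation}
Q'=-10+\frac\kappa2+3\xi<0,\quad Q''=\frac12+\frac8{3-\xi^2}.
\end{equation}
So $Q\geq Q(1)=1/4$, and $Q'''$ has the sign of $\kappa$. The function $Q'^2-2QQ''$ has derivative $-2QQ'''$, so it first increases and then decreases. It equals $0$ at $\kappa=-1$ and $40$ at $\kappa=1$, and is thus nonnegative. Hence $\sqrt Q$ is concave and $\hat G=G$. Taking $\nu=2/d$ proves Eq.~\eqref{eq:three}.

Finally, we bound $\Delta_1$ for general $N$. Let $p=\cos^2\theta>0$. The vector $f=\varphi^{\otimes N}-(1-p)^{N/2}c^{\otimes N}$ has no component with $\hat n_b=0$, so it is proportional to $\hat b^\dag a$ for a unit vector $a$. If $X$ is binomial with parameters $(N,p)$, then
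\begin{equation}
1+\<a|\hat n_b|a\>=\frac1{\mathbb E[X^{-1}|X\geq1]}\leq\mathbb E[X|X\geq1]\leq\frac{\mathbb EX^2}{\mathbb EX}=1+np .
\end{equation}
The left side equals $N$ at $p=1$. By continuity, the first condition in Eq.~\eqref{eq:one} holds for some $p\geq1/d$. Since $K_\varphi\varphi^{\otimes N}=0$, the resulting deficit is
\begin{equation}
\frac{\<f|K_\varphi|f\>}{\|f\|^2}=\frac{Np}{(1-p)^{-N}-1},
\end{equation}
which decreases with $p$. For $d=2$ we obtain $\Delta_1\leq N/[2(2^N-1)]\leq(N+2)2^{-N-1}$. This is the upper bound in Eq.~\eqref{eq:qubit}.

\section{S4. The biseparable bound for four copies of a qubit}
Let $N=4$, $d=2$, and $R=\sqrt{1+\sqrt3}$. We show that $\Delta_2=2-6R/5$ and $\Delta_1\geq1/60$. Since $R>119/72$, it follows that $\Delta_2<\Delta_1$, which proves Eq.~\eqref{eq:four}.

For the split $2+2$, let $a_k,b_k,f_k$ denote the Dicke amplitudes of a single outcome in a basis with $|0\>=|\varphi\>$. Then
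\begin{equation}
f_0=a_0b_0,\quad f_1=\frac{a_0b_1+a_1b_0}{\sqrt2},\quad f_3=\frac{a_1b_2+a_2b_1}{\sqrt2},\quad f_4=a_2b_2,
\end{equation}
and $\<f|(2-K_\varphi)|f\>=2|f_0|^2+|f_1|^2-|f_3|^2-2|f_4|^2$. Put
\begin{equation}
w_k=a_k\bar b_k,\quad \sigma=a_0b_2+a_2b_0,\quad \delta=a_0b_2-a_2b_0,\quad r=a_1b_1 .
\end{equation}
In the vector $a\otimes b$, the swap of the two pairs has expectation $|w_0+w_1+w_2|^2$, and the projector onto total spin 0 has expectation $|\sigma-r|^2/3$. Neither depends on the basis. Define
\begin{gather}
W=\lambda_0\|a\|^2\|b\|^2+\lambda_1|w_0+w_1+w_2|^2-\mu|\sigma-r|^2-\<f|(2-K_\varphi)|f\>,\\
\lambda_0=\frac{(9-\sqrt3)R}{12},\quad\lambda_1=\frac{(2\sqrt3-1)R}4,\quad\mu=\frac{\sqrt3R}4 .
\end{gather}
By Eqs.~\eqref{eq:complete} and \eqref{eq:deficit}, the sum of $W$ over all outcomes is
\begin{equation}\label{eq:sumW}
9\lambda_0+3\lambda_1-3\mu-5(2-\Delta)=6R-5(2-\Delta).
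\end{equation}

To prove $W\geq0$, let $\Lambda=\lambda_0+\lambda_1$ and $p_\pm=1+\sqrt3/2\pm R>0$, so that $p_+p_-=3/4$. With $y_0=w_0+p_+w_1$ and $y_2=w_2+p_-w_1$, we claim that
\begin{align}\label{eq:sos}
W={}&(\Lambda-2)|y_0|^2+(\Lambda+2)|y_2|^2+2\chi\re(y_0\bar y_2)+c_1|f_1|^2+c_2|\delta|^2+c_3|f_3|^2\nonumber\\
&+\frac R6\Bigl(|\sigma+\sqrt3\,r|^2+\bigl|\sqrt{p_-}\,a_1\bar b_0+\sqrt{p_+}\,a_2\bar b_1\bigr|^2+\bigl|\sqrt{p_-}\,b_1\bar a_0+\sqrt{p_+}\,b_2\bar a_1\bigr|^2\Bigr),
\end{align}
where
\begin{equation}
\chi=\frac{(2-\sqrt3)R}{12},\quad c_1=2\lambda_0-1-\frac{Rp_-}3,\quad c_2=\frac{(7-4\sqrt3)R}{12},\quad c_3=2\lambda_0+1-\frac{Rp_+}3 .
\end{equation}
To check this, put $S_{kl}=|a_kb_l|^2+|a_lb_k|^2$ for $k<l$, and note that $|a_kb_l\pm a_lb_k|^2=S_{kl}\pm2\re(w_k\bar w_l)$ and $|r|=|w_1|$. The last two squares in Eq.~\eqref{eq:sos} add up to $p_-S_{01}+p_+S_{12}+\sqrt3\re(r\bar\sigma)$. So both sides are linear combinations of $|w_k|^2$, $S_{kl}$, $\re(w_k\bar w_l)$, and $\re(r\bar\sigma)$. The coefficients of $|w_0|^2$, $|w_2|^2$, $S_{01}$, $S_{12}$, and $\re(r\bar\sigma)$ agree by definition. Those of $S_{02}$, $\re(w_0\bar w_2)$, $\re(w_0\bar w_1)$, and $\re(w_1\bar w_2)$ agree because
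\begin{equation}
\lambda_0-\mu=\frac R6+c_2,\quad \lambda_1-\mu=\chi+\frac R6-c_2,\quad (\Lambda\mp2)p_\pm-\frac{\sqrt3R}{12}p_\mp=\lambda_1-\lambda_0,
\end{equation}
where the last pair of identities uses $R^2=1+\sqrt3$. Given that pair, the condition for $|w_1|^2$ reduces to $\Lambda-\mu=3R/4+(2+\sqrt3)(\lambda_1-\lambda_0)$, and both sides equal $(3+\sqrt3)R/6$. This proves Eq.~\eqref{eq:sos}.

Now $c_1>0.8$, $c_2>0$, $c_3>1$, and $\Lambda^2-4>0.07>\chi^2$. Hence $W\geq0$, and Eq.~\eqref{eq:sumW} gives $\Delta_2\geq2-6R/5$. To attain this value, take
\begin{equation}
a=(\sqrt{p_+},\,1,\,\sqrt{p_-}),\quad b=(\sqrt{p_+},\,-1,\,\sqrt{p_-}).
\end{equation}
All terms in Eq.~\eqref{eq:sos} then vanish. In addition, $|w_0+w_1+w_2|^2=|\sigma-r|^2=\|a\|^2\|b\|^2/3$, so the sectors of total spin $2,1,0$ carry relative weights $5,3,1$. By Schur's lemma, the $\mathrm{SU}(2)$ orbit of $a\otimes b$ satisfies Eq.~\eqref{eq:complete} after rescaling. With the estimator rotated accordingly, its deficit is $2-6R/5$.

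Next, consider the split $3+1$ and the tridiagonal matrix
\begin{equation}
M=(1+J)^{-1/2}\bigl[\tfrac{49}{12}(1+J)-\tfrac14-H(\theta)\bigr](1+J)^{-1/2}.
\end{equation}
With $t=\sin^2\theta$, its diagonal entries are $\frac{17}6-2t$, $\frac{47}{24}$, $1+2t$, and $\frac1{48}+4t$. The squares of its off-diagonal entries are $6t(1-t)$, $6t(1-t)$, and $4t(1-t)$. Setting $x=4t$, we obtain
\begin{equation}
13824\det M=1598-1139x-951x^2-648x^3+1296x^4\geq\frac{425+199x^4}4>0,
\end{equation}
where we used $x^k\leq(kx^4+4-k)/4$ for $k=1,2,3$. Since $M$ is positive definite at $t=0$, it is positive definite for all $t\in[0,1]$. Thus $\hat G(\nu)\leq\frac{49}{12}(1+\nu)-\frac14$, and Eq.~\eqref{eq:envelope} with $\nu=3/2$ gives $\Delta_1\geq1/60$.

\section{S5. Biseparable measurements in large dimensions}
Here we prove that every split satisfies
\begin{equation}\label{eq:larged}
\Delta_m\geq m\Bigl(1-\frac{N^2}{4d}-\frac{2N}{\sqrt d}\Bigr).
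\end{equation}
Discarding one copy and measuring the rest optimally shows that $\Delta_1\leq(d-1)/(N+d-1)<1$. When $d\geq18N^2$, Eq.~\eqref{eq:larged} gives $\Delta_m>1$ for all $m\geq2$, so Eq.~\eqref{eq:large} follows from Sec.~S3. The same two bounds show that $\min_m\Delta_m\to1$ as $d\to\infty$.

Let $a,b$ be unit vectors, $v=a\otimes b$, and $\pi=|\varphi\>\<\varphi|$. Let $\rho_k,\sigma_k$ be the $k$-copy marginals of $a,b$, and put $t_k=\tr(\rho_k\sigma_k)$, with $t_0=1$. Let $\mathbb W_k$ exchange $k$ copies of the first group with $k$ copies of the second. Sorting permutations by the number of copies that they move between the groups gives
\begin{equation}\label{eq:expand}
\binom Nm\|f\|^2=\sum_{k=0}^m\gamma_kt_k,\quad
\binom Nm\<f|K_\varphi|f\>=\sum_{k=0}^m\gamma_k\<v|\mathbb W_kK_\varphi|v\>,\quad \gamma_k=\binom nk\binom mk .
\end{equation}
The term $k=0$ in the second sum is at least $m(2-\|\rho_1+\sigma_1\|)\geq m(1-\sqrt{t_1})$, because $\|\rho_1+\sigma_1\|\leq1+\|\rho_1^{1/2}\sigma_1^{1/2}\|$.

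For $k\geq1$, expand $K_\varphi$ as a sum over copies. A copy that is not exchanged contributes the trace of a product of two positive operators, which is nonnegative. Each of the $2k$ exchanged copies contributes a number with real part $t_k-\re\tr(\rho_k\sigma_k\pi)$, where $\pi$ acts on one copy. By the Cauchy--Schwarz inequality,
\begin{equation}
|\tr(\rho_k\sigma_k\pi)|^2\leq t_k\tr(\rho_k\pi\sigma_k\pi)\leq t_kt_{k-1},
\end{equation}
where the last step uses $\<\varphi|\rho_k|\varphi\>\leq\rho_{k-1}$ and the analogous bound for $\sigma_k$.

Now average over outcomes with probabilities proportional to their traces. Equation~\eqref{eq:complete} gives $\mathbb Et_k=1/D_k$, and Eq.~\eqref{eq:deficit} gives $\Delta=\mathbb E\<f|K_\varphi|f\>/\mathbb E\|f\|^2$. Hence
\begin{equation}
\Delta\sum_k\frac{\gamma_k}{D_k}\geq m\Bigl(1-\frac1{\sqrt d}\Bigr)-\sum_{k\geq1}\frac{2k\gamma_k}{\sqrt{D_kD_{k-1}}}.
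\end{equation}
Put $x=nm/d\leq N^2/(4d)$. Since $d^k/k!\leq D_k\leq dD_{k-1}$, we have $\gamma_k/D_k\leq x^k/k!$, and the two sums are at most $e^x$ and $2\sqrt d\,xe^x$, respectively. Therefore $\Delta\geq m[e^{-x}(1-1/\sqrt d)-2n/\sqrt d]$, which implies Eq.~\eqref{eq:larged}.

\section{S6. A one-way protocol that is exponentially close to optimal}
We first describe one step of the protocol. Suppose $n\geq1$ copies have been measured, the current estimate is $\varphi$, and the next block has $m\geq d$ copies. We no longer require $n\geq m$. Put $L=n+m$ and define
\begin{equation}
V:\Sym_m\to\Sym_L,\quad Vb=\sqrt{D_n/D_L}\,P_L(\varphi^{\otimes n}\otimes b).
\end{equation}
This map is injective, since it multiplies polynomials by a fixed nonzero polynomial. The state $\omega=VV^\dag$ is the output of the optimal $n\to L$ cloner \cite{Werner}.

By Lemma~\ref{lem:cloner} below, there are vectors $g_y=\sqrt{s_y}\,\varphi_y^{\otimes L}$ such that $\tau=\sum_y|g_y\>\<g_y|$ commutes with $\omega$, $\tau\geq\omega$, and $\tr\tau=1+\eta$ with $\eta\leq\bar\eta(n,m)$. Using the correspondence between ensembles and measurements \cite{HJW}, set
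\begin{equation}
b_y=V^{-1}\omega^{1/2}\tau^{-1/2}g_y ,
\end{equation}
with inverses taken on the respective ranges. Then $\sum_y|b_y\>\<b_y|=P_m$. The protocol performs this POVM and adopts $\varphi_y$ as its new estimate. Since $\sum_y\<g_y|Vb_y\>=\tr(\omega^{1/2}\tau^{1/2})\geq1$, we have
\begin{equation}\label{eq:step}
\sum_y\Bigl\|Vb_y-\frac{g_y}{\sqrt{1+\eta}}\Bigr\|^2\leq2-\frac2{\sqrt{1+\eta}}\leq\eta .
\end{equation}

The first block is measured with a POVM on $\Sym_{m_1}$ whose vectors are multiples of tensor powers $\varphi_h^{\otimes m_1}$. After $j$ blocks, containing $L$ copies in total, let $h$ be the history of outcomes and $\varphi_h$ the estimate. Let $f_h$ be the symmetrized product of the measurement vectors along $h$. Consider the unit vectors
\begin{equation}
\Psi_j=D_L^{-1/2}\sum_h|h\>\otimes f_h,\quad \Phi_j=\sum_h\sqrt{\pi_h}\,|h\>\otimes\varphi_h^{\otimes L},
\end{equation}
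where the probabilities $\pi_h$ are fixed by $\Phi_1=\Psi_1$ and $\pi_{hy}=\pi_hs_y/(1+\eta)$. The step from $n$ to $L$ copies acts by the linear map
\begin{equation}
U_j:\ |h\>\otimes f\mapsto\sqrt{D_n/D_L}\sum_y|hy\>\otimes P_L(f\otimes b_{y|h}).
\end{equation}
This is an isometry, because tracing $P_L$ over $m$ copies gives $(D_L/D_n)P_n$. We have $\Psi_j=U_j\Psi_{j-1}$, while Eq.~\eqref{eq:step} gives $\|U_j\Phi_{j-1}-\Phi_j\|^2\leq\bar\eta(n_j,m_j)$. So $\|\Psi_B-\Phi_B\|\leq\sum_{j\geq2}\bar\eta(n_j,m_j)^{1/2}$. The positive operator $K=\sum_h|h\>\<h|\otimes K_{\varphi_h}$ has norm at most $N$ and annihilates $\Phi_B$. Hence
\begin{equation}
\Delta=\<\Psi_B|K|\Psi_B\>\leq N\|\Psi_B-\Phi_B\|^2,
\end{equation}
which proves Eq.~\eqref{eq:oneway}.

It remains to prove the lemma. The proof uses Jacobi polynomials, which also appear in the relation between cloning and measure-and-prepare channels \cite{Harrow}.

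\begin{lemma}\label{lem:cloner}
Suppose $n\geq1$ and $m\geq d$. There is a finite positive combination $\tau$ of operators $(|\psi\>\<\psi|)^{\otimes L}$ that commutes with $\omega$ and satisfies $\tau\geq\omega$ and $\tr\tau\leq1+\bar\eta(n,m)$.
\end{lemma}
\begin{proof}
The eigenspaces $K_\varphi=k$ in $\Sym_L$ have dimensions $\binom{k+d-2}k$ and carry inequivalent irreducible representations of the stabilizer of $\varphi$. An invariant operator is thus determined by its traces on these eigenspaces. For $\omega$ the traces are
\begin{equation}
q_k=\binom{k+d-2}k\binom{L-k}n\Big/\binom{L+d-1}m .
\end{equation}
Vandermonde's convolution gives the binomial moments
\begin{equation}\label{eq:moments}
\sum_k\binom kjq_k=\binom mj\frac{(d-1)_j}{(n+d)_j},\quad 0\leq j\leq L,
\end{equation}
where $(x)_j$ is the rising factorial. Let $\sigma(p)$ be the average of $(|\psi\>\<\psi|)^{\otimes L}$ over all $\psi$ with $|\<\varphi|\psi\>|^2=1-p$. It is invariant, and its traces form a binomial distribution with binomial moments $\binom Ljp^j$.

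Put $\alpha=m+d-1$ and define
\begin{equation}
Y(p)=P_n^{(\alpha,0)}(1-2p)=\frac{p^{-\alpha}}{n!}\frac{d^n}{dp^n}\bigl[p^{n+\alpha}(1-p)^n\bigr],\quad
g(p)=\frac{p^{d-2}\,Y(p)}{\binom Ln\mathrm B(d-1,n+1)},
\end{equation}
where $\mathrm B$ is the beta function. Integrating by parts $n$ times, with vanishing boundary terms, gives
\begin{equation}
\int_0^1p^{j+d-2}Y(p)\,dp=\binom{L-j}n\mathrm B(j+d-1,n+1),\quad 0\leq j\leq L .
\end{equation}
So $\binom Lj\int_0^1g(p)p^jdp$ equals the right side of Eq.~\eqref{eq:moments}, and therefore $\omega=\int_0^1g(p)\sigma(p)\,dp$. Let $\tau=\int_0^1\max\{g,0\}\,\sigma(p)\,dp$, which is a finite combination by Carath\'eodory's theorem. It commutes with $\omega$ and dominates it. Its trace is $1+\eta$, where $\eta=\int_0^1\max\{-g,0\}\,dp$.

To bound $\eta$, let $Z(r)=r^\alpha Y(r^2)$. The Jacobi differential equation takes the form
\begin{equation}
\bigl[r(1-r^2)Z'\bigr]'=r\bigl[\alpha^2/r^2-(2n+\alpha)(2n+\alpha+2)\bigr]Z .
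\end{equation}
The bracket on the right is positive for $0<r\leq r_*=\alpha/(2n+\alpha+1)$. Both $Z$ and $Z'$ are positive for small $r>0$, so they remain positive up to $r_*$. Thus $g\geq0$ on $[0,r_*^2]$. Next, if $Y$ is an orthogonal polynomial for a nondecreasing weight $w$ on a finite interval, then $\sqrt w\,|Y|$ is maximal at the right endpoint \cite[Theorem 7.2]{Szego}. With $w=p^\alpha$ and $|Y(1)|=1$, this gives $|Y(p)|\leq p^{-\alpha/2}$. Writing $l=m-d+1$, we obtain
\begin{equation}\label{eq:eta}
\eta\leq(d-1)\frac{\binom{n+d-1}n}{\binom Ln}\int_{r_*^2}^1p^{-1-l/2}dp\leq\frac{2(d-1)}{l}\,r_*^{-l}\prod_{i=d}^m\frac i{n+i}.
\end{equation}

Let $u=(m+d)/2$ and write $i=u+s$. The $l$ values of $s$ are symmetric about zero, and $\sum s^2=(l^3-l)/12\geq(m-d)^3/12$. Pair $s$ with $-s$ and use $(1-x)/(1-y)\leq e^{y-x}$ for $0\leq y\leq x<1$. This yields
\begin{equation}
\prod_{i=d}^m\frac i{n+i}\leq\Bigl(\frac u{n+u}\Bigr)^l\exp\biggl\{-\frac{(m-d)^3}{24u^2}\Bigl[1-\frac{u^2}{(n+u)^2}\Bigr]\biggr\}.
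\end{equation}
The square bracket is at least $n/(n+m)$, because $u\leq m$. Also $u/(n+u)=r_*(1+1/\alpha)$ and $(1+1/\alpha)^l\leq e$. Substitution into Eq.~\eqref{eq:eta} gives $\eta\leq\bar\eta(n,m)$.
\end{proof}

\section{S7. Optimal POVMs without genuine multipartite entanglement}
Let $N\geq3$. Resolve $P_N$ into positive multiples of product projectors $(|\varphi_i\>\<\varphi_i|)^{\otimes N}$ and add the element $\bbone-P_N$. This POVM has zero deficit, so it is optimal, and it is genuinely collective by Sec.~S2. We show that $\bbone-P_N$ is nevertheless a biseparable operator, that is, a sum of positive operators each separable across some bipartition.

Let $P_\lambda$ be the Schur--Weyl projectors, labeled by Young diagrams $\lambda$ with at most $d$ rows. If $\lambda$ has at least two columns, the range of $P_\lambda$ contains a highest-weight vector that is a tensor product of Slater determinants, one for each column. This vector is biseparable. Averaging its projector over $\mathrm U(d)$ and over permutations of the copies gives a positive multiple of $P_\lambda$, so $P_\lambda$ is biseparable.

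To handle the single-column diagram, let $A$ be the average, over all pairs of copies, of the projector onto the antisymmetric subspace of that pair. This operator is biseparable because $N\geq3$. By symmetry, $A=\sum_\lambda c_\lambda P_\lambda$ with $0\leq c_\lambda\leq1$, $c_{(N)}=0$, and $c_{(1^N)}=1$. Therefore
\begin{equation}
\bbone-P_N=A+\sum_{\lambda\neq(N),(1^N)}(1-c_\lambda)P_\lambda
\end{equation}
is biseparable, and no element of this optimal POVM has GME.

\end{document}
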